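\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theoa}{Theorem 1}
\newtheorem*{theob}{Theorem 2}
\newtheorem*{theoc}{Theorem 3}
\newtheorem*{theod}{Theorem 4}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand\id{\operatorname{id}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Map{\operatorname{Map}}
\newcommand\hcN{\mathit{hcN}}
\newcommand\ssets{\mathrm{s}\mathcal{S}\mathrm{ets}}
\newcommand\dsets{\mathrm{d}\mathcal{S}\mathrm{ets}}
\newcommand\sOper{\mathrm{s}\mathcal{O}\mathrm{per}}
\newcommand\sCat{\mathrm{s}\mathcal{C}\mathrm{at}}
\newcommand\Alg{\mathcal{A}\mathrm{lg}}
\newcommand\Idem{\mathrm{Idem}}
\newcommand\Split{\mathrm{Split}}
\newcommand\Mor{\mathrm{Mor}}
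\newcommand\DK{\mathrm{DK}}
\newcommand\St{\mathfrak{C}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cW{\mathcal{W}}
\newcommand\bc{\mathbf{c}}
\newcommand\bd{\mathbf{d}}
\newcommand\Jloc{\mathcal{J}_{\mathrm{loc}}}

\numberwithin{equation}{section}

\begin{document}
\title[Morita homotopy theory via free maps]{Morita homotopy theory for $(\infty,1)$-categories\\ and $\infty$-operads via free maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Caviglia and Guti\'errez on Morita model structures. The model structures on simplicial categories and on simplicial operads are constructed together, from a countable set of generating trivial cofibrations. The one pushout that has to be understood is computed by erasing vertices in a tree. The characterization of the weak equivalences by categories of algebras is proved directly, with a bar construction and a count of arities. The statements for quasicategories and dendroidal sets follow.
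\end{abstract}

\maketitle

\section*{Introduction}

A functor between small categories induces an equivalence of presheaf categories exactly when it is fully faithful and every object of its target is a retract of an object in its image. Dwyer and Kan~\cite{DK87} proved the homotopical version of this fact for simplicial categories. Caviglia and Guti\'errez~\cite{CG19} showed that the maps in question are the weak equivalences of a model structure, and they extended the theory to quasicategories, simplicial operads and dendroidal sets.

The purpose of this paper is to prove their four main theorems by a shorter and more elementary route. We keep their numbering. A map of simplicial categories or of simplicial coloured operads is a \emph{Morita weak equivalence} if it is a weak equivalence on all spaces of operations and, after applying $\pi_0$, every colour of the target is a retract of a colour in the image. We write $\iota\colon\Idem\to\Split$ for the inclusion of the free idempotent in the free split idempotent. Categories of diagrams and of algebras carry the projective model structure, and slice categories carry the covariant one.

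\begin{theoa}
The Morita weak equivalences of small simplicial categories are the weak equivalences of a cofibrantly generated, left proper model structure $\sCat_{\Mor}$.
\begin{itemize}
\item[(i)] A map $f\colon\mathcal C\to\mathcal D$ is one of them if and only if $f_!:\ssets^{\mathcal C}\rightleftarrows\ssets^{\mathcal D}:f^*$ is a Quillen equivalence.
\item[(ii)] Left Bousfield localization of the Bergner model structure at $\iota$ gives $\sCat_{\Mor}$.
\end{itemize}
\end{theoa}

Let $\ssets_{\Mor}$ be the left Bousfield localization of the Joyal model structure at the nerve of $\iota$.

\begin{theob}
\leavevmode
\begin{itemize}
\item[(i)] The weak equivalences of $\ssets_{\Mor}$ are the maps $f\colon X\to Y$ for which $f_!:\ssets/X\rightleftarrows\ssets/Y:f^*$ is a Quillen equivalence.
\item[(ii)] The homotopy coherent nerve is a right Quillen equivalence from $\sCat_{\Mor}$ to $\ssets_{\Mor}$.
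\end{itemize}
\end{theob}

The operadic case is the most substantial. The Cisinski--Moerdijk model structure is not left proper~\cite{HRY}, so the usual existence theorems for localizations do not apply to it.

\begin{theoc}
The Morita weak equivalences of simplicial operads are the weak equivalences of a cofibrantly generated model structure $\sOper_{\Mor}$.
\begin{itemize}
\item[(i)] A map $f\colon\cO\to\cP$ of $\Sigma$-cofibrant operads is one of them if and only if $f_!:\Alg(\cO)\rightleftarrows\Alg(\cP):f^*$ is a Quillen equivalence.
\item[(ii)] The left Bousfield localization of the Cisinski--Moerdijk model structure at $\iota$ exists and equals $\sOper_{\Mor}$.
\end{itemize}
\end{theoc}

Let $\dsets_{\Mor}$ be the left Bousfield localization of the operadic model structure at the dendroidal nerve of $\iota$.

\begin{theod}
\leavevmode
\begin{itemize}
\item[(i)] Among maps of normal dendroidal sets, the weak equivalences of $\dsets_{\Mor}$ are those $f\colon X\to Y$ for which $f_!:\dsets/X\rightleftarrows\dsets/Y:f^*$ is a Quillen equivalence.
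\item[(ii)] The homotopy coherent dendroidal nerve is a right Quillen equivalence from $\sOper_{\Mor}$ to $\dsets_{\Mor}$.
\end{itemize}
\end{theod}

The existence proof in~\cite{CG19} adapts the theory of intervals of Berger and Moerdijk~\cite{BM13}. It obtains a generating set of \emph{retract intervals} from an accessibility argument in a Reedy model structure over the fibered model structure. It then compares three notions of retract, using right properness and Lurie's coherence theorem for retractions~\cite[Proposition~4.4.5.6]{Lu09}. Pushouts are controlled by Muro's cofibrancy theorem~\cite[Theorem~7.13]{Mu15} together with a lemma on full inclusions~\cite[Lemma~1.29]{CM13}. Theorem~1(i) is quoted from~\cite{DK87}. Theorem~3(i) is the subject of a second paper~\cite{CG18}, which passes through algebraic theories and the rectification theorem of Badzioch and Bergner.

We use none of these results. The proof rests on three observations.
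\begin{enumerate}
\item A homotopy retract consists of two arrows and a finite zigzag of edges. Hence it is detected by one of a sequence of free simplicial categories $K_\ell$, with no fibrancy assumption. The morphism spaces of $K_\ell$ can be written down, and they show at once that $K_\ell\simeq\Split$.
\item Adjoining a new colour and free unary operations affects the old colours only by adjoining the first-return loops freely. This settles the pushout problem for categories and operads together (Lemma~\ref{lem:loops}).
\item A bar construction gives a homotopy inverse to $f^*$ without any cofibrancy argument. Conversely, a Morita weak equivalence can be recognized on finitely generated free algebras (Theorem~\ref{thm:alg}).
\end{enumerate}
Apart from general model category theory, Theorems~1 and~3 need only the unlocalized model structures that occur in their statements. Theorems~2 and~4 are formal consequences of them and of straightening. For that last deduction we follow~\cite{CG19} and claim no simplification.

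Several ingredients have earlier sources. The passage from $K_\ell$ to a generating trivial cofibration is the one Muro uses for homotopy equivalences in~\cite[\S4]{Mu15}. The case of Lemma~\ref{lem:loops}(i) with trivial source is a lemma of Stanculescu, proved by means of free categories in~\cite[\S3]{Ta09}, and part~(ii) is an easy substitute for~\cite[Lemma~1.29]{CM13}. Lemma~\ref{lem:split} is a counterpart of Lurie's coherence theorem. The bar construction is used as in May~\cite{May72}; compare \cite{DK87} for categories and \cite[Corollary~8.6]{Re02} for theories with fixed sorts.

\bigskip
\noindent{\bf Organization of the paper.} Section~\ref{sec:model} constructs the Morita model structures on simplicial categories and simplicial operads and identifies them as localizations. Section~\ref{sec:alg} treats categories of algebras and completes the proofs of Theorems~1 and~3. Section~\ref{sec:dend} deduces Theorems~2 and~4.

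\section{The Morita model structure for simplicial categories and simplicial operads}\label{sec:model}

After fixing notation, we compute the pushouts that we need and define the generating trivial cofibrations. We then prove that the model structure exists and compare it with the localization at $\iota$.

\subsection{The Bergner and Cisinski--Moerdijk model structures}

Operads are small, symmetric and coloured. We regard simplicial categories as the simplicial operads with only unary operations, and simplicial monoids as simplicial categories with one object. Throughout, $\cM$ stands for either $\sCat$ or $\sOper$. Both categories are locally presentable, their colimits are computed in each simplicial degree separately, and the inclusion $\sCat\subset\sOper$ preserves colimits. We write $\{x\}$ for the category with one object $x$ and only an identity arrow.

\begin{defi}
A colour $d$ of $\cO$ is a \emph{homotopy retract} of a colour $c$ if there are vertices $i\in\cO(d;c)$ and $r\in\cO(c;d)$ such that $ri$ lies in the component of $\id_d$. A map $f\colon\cO\to\cP$ in $\cM$ is
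\begin{itemize}
\item[(i)] \emph{homotopically fully faithful}, or a \emph{local (trivial) fibration}, if every map $\cO(\bc;c)\to\cP(f\bc;fc)$, with $\bc=(c_1,\dots,c_n)$ and $n\ge0$, is a weak equivalence, or a (trivial) Kan fibration, respectively;
\item[(ii)] a \emph{Dwyer--Kan equivalence} if it is homotopically fully faithful and $\pi_0f$ is essentially surjective;
\item[(iii)] a \emph{Morita weak equivalence} if it is homotopically fully faithful and every colour of $\cP$ is a homotopy retract of some $fc$.
\end{itemize}
\end{defi}

For a simplicial set $X$, let $C_n[X]$ be the operad with colours $0,\dots,n$ freely generated by a space $X$ of operations $(1,\dots,n)\to0$. Put
\begin{align*}
\cI&=\{\emptyset\to\{0\}\}\cup\{C_n[\partial\Delta[m]]\to C_n[\Delta[m]] : m\ge0\},\\
\Jloc&=\{C_n[\Lambda[m,k]]\to C_n[\Delta[m]] : m\ge1,\ 0\le k\le m\},
\end{align*}
where $n=1$ if $\cM=\sCat$, and $n\geq0$ is arbitrary if $\cM=\sOper$. By adjunction, the $\Jloc$-injective maps are the local fibrations, and the $\cI$-injective maps are the local trivial fibrations that are surjective on colours. The following is \cite[Theorem~1.1]{Be07} and \cite[Theorem~1.14]{CM13}; for left properness see \cite[Proposition~A.3.2.4]{Lu09}.

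\begin{theo}[Bergner, Cisinski--Moerdijk]
There is a model structure $\cM_{\DK}$ with the Dwyer--Kan equivalences as weak equivalences and with $\cI$ as generating cofibrations. The maps in $\Jloc$ are trivial cofibrations, and an object is fibrant if and only if its spaces of operations are Kan complexes. The model structure $\sCat_{\DK}$ is left proper.
\end{theo}

\subsection{Free maps and their pushouts}

A map $A\to B$ of simplicial categories is \emph{free} if each category $B_m$ is obtained from $A_m$ by freely adjoining the missing objects and a set $G_m$ of arrows, called \emph{generators}, and the degeneracies send generators to generators. The free maps are the relative $\cI$-cell complexes of $\sCat$; see \cite[7.4--7.6]{DK80}. Indeed, an $m$-cell contributes one generator in degree $k$ for each surjection $[k]\to[m]$, and conversely the nondegenerate generators can be attached in order of dimension. In particular, free maps are cofibrations in $\cM_{\DK}$.

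\begin{lemma}\label{lem:loops}
Let $h\colon E\to R$ be a free map, where $E$ has the single object $0$ and $R$ has the objects $0$ and $1$.
\begin{itemize}
\item[(i)] The map of simplicial monoids $E\to R(0,0)$ is free.
\item[(ii)] For every map $E\to\cO$ in $\cM$, the pushout $\cO\sqcup_ER(0,0)$ is the full suboperad of $\cO\sqcup_ER$ on the colours of $\cO$.
\end{itemize}
Consequently, if $h$ is homotopically fully faithful, so is every pushout of $h$ in $\cM$.
\end{lemma}

\begin{proof}
Let $\cQ$ be an operad in sets and $S$ a set of formal arrows between its colours. We first describe the operad $\cQ[S]$ obtained by adjoining the elements of $S$ freely as unary operations. An operation is an isomorphism class of finite rooted trees with numbered leaves and at least one vertex. Each vertex is labelled by an operation of $\cQ$, identities being allowed, and each inner edge by an element of $S$, in such a way that colours match. To compose, graft two trees and contract the new edge by composing in $\cQ$. This defines an operad. It contains $\cQ$ as the trees with one vertex, and it contains $s\in S$ as the tree with two identity vertices joined by an edge labelled $s$. These trees generate all others, and evaluating trees gives the universal property.

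Now fix a simplicial degree and omit it from the notation. Let $G$ be the set of generators of $h$. Let $L$ be the set of \emph{first-return loops}, that is, nonempty paths in $G$ from $0$ to $0$ all of whose intermediate objects are $1$. We have
\[
\cO\sqcup_ER=(\cO\sqcup\{1\})[G],
\]
and the only operation of $\cO\sqcup\{1\}$ involving the new colour $1$ is $\id_1$. So, in a tree whose leaves and root have colours in $\cO$, every vertex labelled $\id_1$ lies between two inner edges. Erase these vertices and concatenate the labels of the edges that merge. The result is a tree for $\cO[L]$, and subdividing each edge according to its label reverses the process. Hence $\cO[L]$ is the full suboperad of $\cO\sqcup_ER$ on the colours of $\cO$.

For $\cO=E$ this says that $R(0,0)=E[L]$. Degeneracies preserve generators and therefore first-return loops, which proves (i). It also follows that $\cO\sqcup_ER(0,0)=\cO[L]$, which proves (ii).

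If $h$ is homotopically fully faithful, then $E\to R(0,0)$ is a trivial cofibration in $\cM_{\DK}$ by (i). So is its pushout $\cO\to\cO\sqcup_ER(0,0)$, and (ii) gives the last assertion.
\end{proof}

\subsection{Generating retract intervals}

For $\ell\ge1$, let $Z_\ell$ be the zigzag
\[
0\longrightarrow1\longleftarrow2\longrightarrow\cdots\longleftarrow2\ell,
\]
viewed as a simplicial set. Start with the free category on two arrows $r\colon0\to1$ and $i\colon1\to0$. Attach $Z_\ell$ freely to the endomorphisms of the object $1$, gluing its first vertex to $\id_1$ and its last vertex to $ri$. Call the resulting simplicial category $K_\ell$. In each degree it is free on $r$, $i$ and the simplices of $Z_\ell$ other than the two ends.

Two vertices in the same component of a simplicial set are joined by some $Z_\ell$. Therefore, in any $\cO$, fibrant or not,
\begin{equation}\label{eq:detect}
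\parbox{0.82\textwidth}{$d$ is a homotopy retract of $c$ if and only if, for some $\ell$, there is a map $K_\ell\to\cO$ with $0\mapsto c$ and $1\mapsto d$.}
\end{equation}

Put $E_\ell=K_\ell(0,0)$. This monoid is cofibrant, by Lemma~\ref{lem:loops}(i) applied to $\{0\}\to K_\ell$. Apply the small object argument for the maps $C_1[\partial\Delta[m]]\to C_1[\Delta[m]]$ to $E_\ell\sqcup\{1\}\to K_\ell$. This factors the inclusion of $E_\ell$ as
\[
E_\ell\xrightarrow{\ h_\ell\ }R_\ell\xrightarrow{\ q_\ell\ }K_\ell,
\]
where $R_\ell$ has objects $0$ and $1$, the map $h_\ell$ is free, and $q_\ell$ is a local trivial fibration. Since $q_\ell h_\ell$ is a full inclusion, $h_\ell$ is homotopically fully faithful. Since $\pi_0q_\ell$ is an isomorphism, $1$ is a homotopy retract of $0$ in $R_\ell$.

\subsection{The Morita model structure}

\begin{theo}\label{thm:exist}
There is a cofibrantly generated model structure $\cM_{\Mor}$ whose weak equivalences are the Morita weak equivalences, with generating cofibrations $\cI$ and generating trivial cofibrations
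\[
\cJ=\Jloc\cup\{h_\ell:\ell\ge1\}.
\]
\end{theo}

\begin{proof}
Let $\cW$ be the class of Morita weak equivalences. As $\cM$ is locally presentable, Kan's recognition theorem \cite[Theorem~2.1.19]{Ho99} reduces the claim to the three statements below.

\smallskip
(1) \emph{The class $\cW$ is closed under retracts and satisfies two out of three.} Closure under retracts and under composition is immediate. Consider $f\colon\cO\to\cP$ and $g\colon\cP\to\cQ$ with $gf\in\cW$. If $g\in\cW$, then $f$ is homotopically fully faithful. Also $\pi_0g$ is fully faithful and so reflects retracts, whence $f\in\cW$. If $f\in\cW$, take colours $d_1,\dots,d_n,d$ of $\cP$ and exhibit them as homotopy retracts of $fc_1,\dots,fc_n,fc$. Composing with the chosen sections and retractions makes
\[
\cP(\bd;d)\to\cQ(g\bd;gd)\quad\text{a retract of}\quad\cP(f\bc;fc)\to\cQ(gf\bc;gfc)
\]
in the homotopy category of simplicial sets. The second map is a weak equivalence, hence so is the first. Every colour of $\cQ$ is a homotopy retract of some $gfc$, so $g\in\cW$.

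\smallskip
(2) \emph{Relative $\cJ$-cell complexes are $\cI$-cofibrations and lie in $\cW$.} All maps in $\cJ$ are $\cI$-cofibrations. A pushout of a map in $\Jloc$ is a Dwyer--Kan equivalence. A pushout of $h_\ell$ is homotopically fully faithful by Lemma~\ref{lem:loops}, and its one new colour is a homotopy retract of an old one. Finally, $\cW$ is closed under transfinite composition, because weak equivalences of simplicial sets are closed under filtered colimits and each colour appears at some stage.

\smallskip
(3) \emph{A map is $\cI$-injective if and only if it is $\cJ$-injective and lies in $\cW$.} An $\cI$-injective map lies in $\cW$, and it is $\cJ$-injective by (2). Conversely, let $p\colon\cO\to\cP$ be $\cJ$-injective and in $\cW$. It is a local trivial fibration, so we only have to lift a given colour $d$ of $\cP$. By~\eqref{eq:detect} there is a map $R_\ell\to K_\ell\to\cP$ with $0\mapsto pc$ and $1\mapsto d$, for some $c$ and $\ell$. As $E_\ell$ is cofibrant, its map to $\cP(pc;pc)$ lifts along the trivial fibration of simplicial monoids $\cO(c;c)\to\cP(pc;pc)$. The lifting property with respect to $h_\ell$ now gives a map $R_\ell\to\cO$ over $\cP$, and the image of $1$ lifts $d$.
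\end{proof}

\subsection{The Morita model structure as a localization}

Let $\Split$ be the category generated by $r\colon0\to1$ and $i\colon1\to0$ subject to $ri=\id_1$. Its full subcategory on the object $0$ is $\Idem=\{\id_0,ir\}$, and $\iota$ is the inclusion. Collapsing $Z_\ell$ to $\id_1$ defines a map $K_\ell\to\Split$.

\begin{lemma}\label{lem:split}
The map $K_\ell\to\Split$ is a Dwyer--Kan equivalence. Hence $h_\ell$ is weakly equivalent to $\iota$ in $\cM_{\DK}$, by maps that are the identity on objects.
\end{lemma}

\begin{proof}
In each degree, an endomorphism of $1$ in $K_\ell$ is uniquely a word in $ri$ and the simplices of $Z_\ell$ other than the ends. Thus $F=K_\ell(1,1)$ is the James construction on $Z_\ell$, that is, the free simplicial monoid on $Z_\ell$ with the first vertex as unit. Collapsing the edges one at a time, starting from the last, contracts $Z_\ell$ by a finite chain of based simplicial homotopies. Applied letter by letter, these homotopies contract $F$. The only generator leaving $0$ is $r$ and the only one entering $0$ is $i$, so
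\[
K_\ell(0,1)=Fr,\qquad K_\ell(1,0)=iF,\qquad K_\ell(0,0)=\{\id_0\}\sqcup iFr,
\]
where $Fr$, $iF$ and $iFr$ are copies of $F$. Replacing $F$ by a point gives the morphism sets of $\Split$. The maps $E_\ell\to\Idem$ and $R_\ell\to K_\ell\to\Split$ then form the required weak equivalence from $h_\ell$ to $\iota$.
\end{proof}

\begin{theo}\label{thm:loc}
The model structure $\cM_{\Mor}$ is the left Bousfield localization of $\cM_{\DK}$ at $\iota$.
\end{theo}

\begin{proof}
The two structures have the same cofibrations, and Dwyer--Kan equivalences are Morita weak equivalences. So a Morita fibrant object $\cQ$ is fibrant in $\cM_{\DK}$, and cosimplicial resolutions in $\cM_{\DK}$ compute the homotopy function complexes $\Map(-,\cQ)$ for both structures. In any model category, the weak equivalences are the maps that induce weak equivalences on $\Map(-,\cQ)$ for all fibrant $\cQ$ \cite[Theorem~17.7.7]{Hi03}. It therefore suffices to show that the Morita fibrant objects are the $\iota$-local ones.

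A Morita fibrant object is $\iota$-local because $\iota$ is a Morita weak equivalence. Conversely, let $\cQ$ be $\iota$-local. It is fibrant in $\cM_{\DK}$, so it has the extension property for $\Jloc$. By Lemma~\ref{lem:split}, every map $E_\ell\to\cQ$ extends along $h_\ell$ in the homotopy category of $\cM_{\DK}$. Since $h_\ell$ is a cofibration between cofibrant objects, homotopy extension \cite[Proposition~A.2.3.1]{Lu09} gives a strict extension. Hence $\cQ$ is Morita fibrant.
\end{proof}

\begin{coro}\label{cor:proper}
The model structure $\sCat_{\Mor}$ is left proper.
\end{coro}

\begin{proof}
Factor a Morita weak equivalence as a Morita trivial cofibration followed by a trivial fibration, and push out along a cofibration. The first factor remains a trivial cofibration. The second is a Dwyer--Kan equivalence, and it remains one because $\sCat_{\DK}$ is left proper.
\end{proof}

\begin{rem}
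The descriptions given in~\cite{CG19} follow as well. A \emph{retract interval} there is a cofibration $E\to R$ between cofibrant simplicial categories, with object sets $\{0\}$ and $\{0,1\}$, that is weakly equivalent to $\iota$ through maps fixing the objects. Every retract interval is a Morita trivial cofibration, and every $h_\ell$ is a retract interval by Lemma~\ref{lem:split}. Hence the fibrations of $\cM_{\Mor}$ are exactly the local fibrations with the right lifting property for all retract intervals. Also, by~\eqref{eq:detect}, $d$ is a homotopy retract of $c$ if and only if the target of some retract interval admits a map with $0\mapsto c$ and $1\mapsto d$. So the definition of Morita weak equivalence by retract intervals agrees with ours.
\end{rem}

\section{Morita weak equivalences and categories of algebras}\label{sec:alg}

In this section we prove Theorem~3(i). A simplicial category $\mathcal C$ is a $\Sigma$-cofibrant operad with $\Alg(\mathcal C)=\ssets^{\mathcal C}$, so Theorem~1(i) is a special case.

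\subsection{Free algebras}

Let $f\colon\cO\to\cP$ be a map of simplicial operads and let $C$ be the set of colours of $\cO$. Algebras in simplicial sets carry the projective model structure, whose weak equivalences and fibrations are defined colourwise \cite[Theorem~2.1]{BM07}. Thus $(f_!,f^*)$ is a Quillen pair and $f^*$ preserves all weak equivalences. The operad $\cO$ is \emph{$\Sigma$-cofibrant} if the stabilizer in $\Sigma_n$ of each $\bc\in C^n$ acts freely on each $\cO(\bc;c)$.

Let $TX$ be the free $\cO$-algebra on $X\in\ssets^C$, and write $X(\bc)=X(c_1)\times\dots\times X(c_n)$. Then $f_!TX$ is the free $\cP$-algebra on the same generators, recoloured by $f$. So the unit $TX\to f^*f_!TX$ at a colour $c$ is the map
\begin{equation}\label{eq:unit}
\coprod_{n\ge0}\Bigl(\coprod_{\bc\in C^n}\cO(\bc;c)\times X(\bc)\Bigr)\Big/\Sigma_n
\longrightarrow
\coprod_{n\ge0}\Bigl(\coprod_{\bc\in C^n}\cP(f\bc;fc)\times X(\bc)\Bigr)\Big/\Sigma_n
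\end{equation}
induced by $f$.

\subsection{The characterization of the weak equivalences}

\begin{theo}\label{thm:alg}
If $(f_!,f^*)$ is a Quillen equivalence, then $f$ is a Morita weak equivalence. The converse holds if $\cO$ and $\cP$ are $\Sigma$-cofibrant.
\end{theo}

\begin{proof}
Suppose that $(f_!,f^*)$ is a Quillen equivalence. Since $f^*$ preserves all weak equivalences, it also reflects them, and the unit is a weak equivalence on cofibrant algebras, in particular on free ones.

Given colours $c_1,\dots,c_n$ of $\cO$, let $X$ consist of distinct points $x_1,\dots,x_n$, with $x_k$ of colour $c_k$. The map~\eqref{eq:unit} is a coproduct of maps, indexed by the number of occurrences of each $x_k$. The summand in which each $x_k$ occurs once is $\cO(\bc;c)\to\cP(f\bc;fc)$. Hence $f$ is homotopically fully faithful.

Given a colour $d$ of $\cP$, let $Y$ be the free $\pi_0\cP$-algebra in sets on one generator $y$ of colour $d$, viewed as a discrete $\cP$-algebra. The elements $p(y_1,\dots,y_n)$ in which every $y_k$ has a colour of the form $fc_k$ make up a subalgebra $Y'$, and $f^*Y'=f^*Y$. As $f^*$ reflects weak equivalences, $Y'=Y$. Writing $y$ in this form gives an equation
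\[
\id_d=p\circ(q_1,\dots,q_n)\qquad\text{in }\pi_0\cP,
\]
where $p$ has inputs $fc_1,\dots,fc_n$ and the inputs of each $q_k$ are copies of $d$. The arities of the $q_k$ add up to one, so one of them, say $q_j\colon d\to fc_j$, is unary and the others are nullary. Substituting the nullary ones into $p$ gives $r\colon fc_j\to d$ with $rq_j=\id_d$. Thus $f$ is a Morita weak equivalence.

\smallskip
Conversely, let $f$ be a Morita weak equivalence between $\Sigma$-cofibrant operads. We note two facts.
\begin{itemize}
\item[(a)] \emph{The functor $f^*$ reflects weak equivalences.} Let $Y\to Y'$ be a map of $\cP$-algebras and let $d$ be a homotopy retract of $fc$. Then $Y(d)\to Y'(d)$ is a retract of $Y(fc)\to Y'(fc)$ in the homotopy category.
\item[(b)] \emph{The unit is a weak equivalence on every free algebra.} Before dividing by $\Sigma_n$, the $n$th summand of~\eqref{eq:unit} is an equivariant weak equivalence. The action is free on both sides, since a permutation fixing $\bc$ also fixes $f\bc$. So the map of quotients is a weak equivalence.
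\end{itemize}

For an $\cO$-algebra $A$, let $B_\bullet A\to A$ be the bar resolution, with $B_kA=T^{k+1}A$. It is an augmented simplicial object of $\Alg(\cO)$, and it has an extra degeneracy after forgetting the algebra structure. The diagonal of a simplicial object in algebras is an algebra, the diagonal commutes with $f^*$, and it takes levelwise weak equivalences to weak equivalences. Define
\[
\Phi\colon\Alg(\cO)\longrightarrow\Alg(\cP),\qquad \Phi A=\diag f_!B_\bullet A.
\]
The augmentation and the unit give natural maps
\begin{equation}\label{eq:zigzag}
A\xleftarrow{\ \alpha\ }\diag B_\bullet A\xrightarrow{\ \beta\ }f^*\Phi A.
\end{equation}
The map $\alpha$ is a weak equivalence because of the extra degeneracy, and $\beta$ is one by (b). It follows from (a) that $\Phi$ preserves weak equivalences.

For a $\cP$-algebra $Y$, the augmentation and the counit give a natural map
\[
\varepsilon\colon\Phi f^*Y\longrightarrow f_!f^*Y\longrightarrow Y.
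\]
With $A=f^*Y$, the triangle identity yields $f^*(\varepsilon)\circ\beta=\alpha$. Hence $f^*(\varepsilon)$ is a weak equivalence, and so is $\varepsilon$ by (a). Together with~\eqref{eq:zigzag}, this shows that $\Phi$ and $f^*$ induce inverse equivalences of homotopy categories. Since $f^*$ is its own right derived functor, $(f_!,f^*)$ is a Quillen equivalence.
\end{proof}

Theorems~\ref{thm:exist}, \ref{thm:loc} and~\ref{thm:alg}, with Corollary~\ref{cor:proper}, prove Theorems~1 and~3.

\section{The Morita model structure for quasicategories and dendroidal sets}\label{sec:dend}

It remains to transport these results along the homotopy coherent nerve. Let $\cN$ be $\ssets$ with the Joyal model structure if $\cM=\sCat$, and $\dsets$ with the operadic model structure~\cite{CM11} if $\cM=\sOper$. In both cases $\cN$ is left proper and combinatorial, so the localization $\cN_{\Mor}$ defined in the introduction exists. The cofibrant objects are all simplicial sets in the first case and the normal dendroidal sets in the second.

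We use two standard comparison theorems. For part~(i) below see \cite[Theorem~2.2.5.1]{Lu09} and \cite[Theorem~8.15]{CM13}. For part~(ii) see \cite[Proposition~2.2.1.1 and Theorem~2.2.1.2]{Lu09}, in covariant form, and \cite[\S2, Theorem~2.7]{Heu}.

\begin{theo}[Joyal, Lurie, Cisinski--Moerdijk, Heuts]\label{thm:compare}
\leavevmode
\begin{itemize}
\item[(i)] The homotopy coherent (dendroidal) nerve and its left adjoint form a Quillen equivalence $\St:\cN\rightleftarrows\cM_{\DK}:\hcN$.
\item[(ii)] For cofibrant $X$, straightening is a left Quillen equivalence $r_!\colon\cN/X\to\Alg(\St X)$. For a map $f\colon X\to Y$ of cofibrant objects, $f_!\colon\cN/X\to\cN/Y$ is a left Quillen functor and $r_!f_!\cong(\St f)_!\,r_!$.
\end{itemize}
\end{theo}

\begin{proof}[Proof of Theorems 2 and 4]
The categories $\Idem$ and $\Split$ are discrete and hence fibrant. So $\hcN(\iota)$ is the ordinary (dendroidal) nerve of $\iota$. It is a map between cofibrant objects, and by Theorem~\ref{thm:compare}(i) the counit is a weak equivalence from $\St\,\hcN(\iota)$ to $\iota$. By Theorem~\ref{thm:loc}, the localization of $\cM_{\DK}$ at $\St\,\hcN(\iota)$ is therefore $\cM_{\Mor}$. A Quillen equivalence remains one after localizing at a map of cofibrant objects and at its image under the left adjoint, provided both localizations exist \cite[Theorem~3.3.20(1)(b)]{Hi03}. Hence $\St:\cN_{\Mor}\rightleftarrows\cM_{\Mor}:\hcN$ is a Quillen equivalence, which is part~(ii) of both theorems.

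It follows that a map $f\colon X\to Y$ of cofibrant objects is a weak equivalence in $\cN_{\Mor}$ if and only if $\St f$ is a Morita weak equivalence. The operads $\St X$ and $\St Y$ are cofibrant, and so $\Sigma$-cofibrant. Indeed, the map from the Barratt--Eccles operad to the terminal operad is a trivial fibration, so every cofibrant operad maps to an operad on which the symmetric groups act freely. By Theorem~\ref{thm:alg}, $\St f$ is a Morita weak equivalence if and only if $(\St f)_!$ is a Quillen equivalence. By Theorem~\ref{thm:compare}(ii) and two out of three for Quillen equivalences, this holds if and only if $f_!\colon\cN/X\to\cN/Y$ is one. This is part~(i).
\end{proof}

\end{document}
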